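\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ch}{\operatorname{char}}

\begin{document}

\title[$(\Or_{n+1}(F),\Or_n(F))$ is a strong Gelfand pair]
{$(\Or_{n+1}(F),\Or_n(F))$ is a strong Gelfand pair\\ in every characteristic}
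\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field, with no restriction on its characteristic. We prove that a distribution on $\Or_{n+1}(F)$ which is invariant under conjugation by $\Or_n(F)$ is fixed by inversion.

It follows that any two irreducible admissible representations $\pi$ of $\Or_{n+1}(F)$ and $\rho$ of $\Or_n(F)$ satisfy
$$\dim\Hom_{\Or_n(F)}(\pi,\rho)\le 1.$$
This settles the case of characteristic two, which the theorems of Aizenbud--Gourevitch--Rallis--Schiffmann and of Mezer left open.

The proof also covers general linear and unitary groups, and representations modulo $\ell$. Let $\mathbb{F}_q$ be the residue field and let $\ell\nmid q$. We show that $(\GL_{n+1}(F),\GL_n(F))$ has multiplicity one modulo $\ell$ exactly when $\ell$ does not divide the order of $\GL_n(\mathbb{F}_q)$.
\end{abstract}

\maketitle
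\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$ whose residue field has $q$ elements and characteristic $p$. Fix also an algebraically closed field $R$ with $\ch R\neq p$, for instance $R=\C$. All distributions and representations have coefficients in $R$. We study the following pairs $H\subset G$. Each comes with an anti-involution $\sigma$ of $G$ that preserves $H$.

\begin{itemize}
\item[(GL)] $G=\GL_{n+1}(F)$ and $H=\GL_n(F)$ with $n\ge1$. Here $\sigma(g)=g^t$.
\item[(O1)] $G$ is the isometry group of a quadratic space $(W,Q)$ whose polar form $b(x,y)=Q(x+y)-Q(x)-Q(y)$ is non-degenerate, and $H$ is the stabilizer of a vector $e$ with $Q(e)\ne0$. Here $\sigma(g)=g^{-1}$.
\item[(O2)] $\ch F=2$, and $G$ is the isometry group of a quadratic space $W=V\perp Fe$, where $b$ is non-degenerate on $V$ and $Q(e)\neq0$. The subgroup $H$ is the isometry group of $V$, and $\sigma(g)=g^{-1}$.
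\item[(U)] $G$ is the isometry group of a non-degenerate Hermitian space $(W,h)$ over a separable quadratic extension $E$ of $F$, and $H$ is the stabilizer of a vector $e$ with $h(e,e)\ne0$. Here $\sigma(g)=\delta g^{-1}\delta$, where $\delta$ conjugates the coordinates in an orthogonal basis containing $e$.
\end{itemize}

If $\ch F\ne2$, then (O1) is the usual pair $(\Or_{n+1},\Or_n)$. If $\ch F=2$, then $b$ is alternating, and (O1) and (O2) are the pairs $(\Or_{2m},\Or_{2m-1})$ and $(\Or_{2m+1},\Or_{2m})$. In the first of these, $\Or_{2m-1}$ is realized as $\mathrm{SO}_{2m-1}\times\Z/2$.

Put $E=F$ except in case (U), and let $q_E$ be the size of the residue field of $E$. Put $N=n$ in case (GL), and $N=\lceil \dim_E W/2\rceil$ otherwise. Consider the condition
\begin{equation}\label{banal}
q_E^k\neq 1 \text{ in } R\quad\text{for } 1\le k\le N. \tag{$*$}
\end{equation}
It always holds when $\ch R=0$, and it implies $\ch R\neq2$. Our main result concerns distributions.

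\begin{theorem*}[A]
Assume \eqref{banal}. If a distribution on $G$ is invariant under conjugation by $H$, then it is fixed by $\sigma$.
\end{theorem*}

From it we deduce multiplicity one.

\begin{theorem*}[B]
Assume \eqref{banal}. For all irreducible admissible representations $\pi$ of $G$ and $\rho$ of $H$,
$$\dim\Hom_H(\pi,\rho)\le1 .$$
\end{theorem*}

A pair with this property is called a strong Gelfand pair. Since the archimedean case is known \cite{SZ}, we get the following.

\begin{corollary*}
For complex representations, $(\Or_{n+1}(F),\Or_n(F))$ is a strong Gelfand pair over every local field $F$.
\end{corollary*}

For general linear groups the condition on $R$ is optimal.

\begin{theorem*}[C]
In case (GL), suppose that \eqref{banal} fails. Then there are irreducible admissible representations $\pi$ of $G$ and $\rho$ of $H$ with $\dim\Hom_H(\pi,\rho)\ge2$.
\end{theorem*}

The method comes from the paper \cite{AGS} of Aizenbud, Gourevitch and Sayag, which treats $\GL_n(F)$-invariant functionals on representations of $\GL_{n+1}(F)$. They stratify $\gl_n\times F^n\times(F^n)^*$ and use Frobenius reciprocity to arrive at distributions on the cross $\{xy=0\}\subset F^2$. They control these by an idea of Bernstein: Fourier transform severely restricts the possible degrees of homogeneity. We apply this idea to the cross over the rings $F[t]/(f^m)$, where $f$ may be inseparable. Condition \eqref{banal} arises when the degrees are compared.

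Earlier proofs for orthogonal groups pass to the Lie algebra by the Cayley transform, which is not available in characteristic two. We stay on the group. We show that the orbit of a pair $(g,w)\in G\times W$ can fail to be symmetric only because of the part of $W$ on which $g$ acts through a general linear group.

We do not prove the finer statement for $(\mathrm{SO}_{n+1},\mathrm{SO}_n)$ in characteristic two. Nor do we claim that the value of $N$ is optimal outside case (GL).

\subsection{Related results}
$ $

Multiplicity one for these pairs was conjectured by Bernstein and Rallis. For $R=\C$ and $\ch F=0$, Theorems A and B were proved by Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS}. Waldspurger \cite{Wal} extended them to special orthogonal groups. The archimedean versions are in \cite{SZ} and, for general linear groups, in \cite{AG}.

For $R=\C$ and $\ch F>0$, Aizenbud, Avni and Gourevitch \cite{AAG} proved Theorem B in case (GL) by comparing close local fields. Mezer gave a direct proof in odd characteristic \cite{Mez1}. He then treated orthogonal, special orthogonal and unitary groups, again in odd characteristic \cite{Mez2}.

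For $\ch R>0$, S\'echerre and Venketasubramanian \cite{SV} studied case (GL) with $\rho$ trivial, and found multiplicity two when $q=1$ in $R$. We know of no earlier multiplicity one theorem for these pairs with $\ch R>0$ and general $\rho$, even when $\ch F=0$.

Several steps below adapt earlier arguments. Rallis and Schiffmann \cite{RS} introduced the reduction to a singular set, and showed in characteristic zero that the general linear case implies the other cases. The maps $\nu_\lambda$ of section \ref{ProofGL} and the reduction to a single Jordan block come from \cite{AGRS}. Fixing the characteristic polynomial, in place of descent to nilpotent elements, follows \cite{Mez1}. Lemma \ref{orbit} refines the conjugacy lemma of \cite[Chapter 4]{MVW}, and the theorem of \cite{Gow,EN} that an orthogonal map in characteristic two is a product of two involutions. Its proof uses Hermitian forms over $E[t,t^{-1}]$, in the spirit of \cite{Mil}.

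\subsection{Content of the paper}
$ $

In section \ref{repth} we deduce Theorem B from Theorem A, and we prove Theorem C.

Section \ref{Prel} lists the tools on equivariant distributions that we need.

In section \ref{GL} we prove Theorem A in case (GL). This is the only part that uses Fourier transform.

In section \ref{classical} we prove Theorem A in the remaining cases.

Appendix \ref{App} checks that the tools of section \ref{Prel} are valid over $R$.

\section{Strong Gelfand pairs and invariant distributions}\label{repth}

We use the language of $l$-spaces from \cite{BZ}. For an $l$-space $X$, let $\Sc(X)$ be the space of locally constant compactly supported functions $X\to R$, and let $\Sc^*(X)$ be its dual.

Every topological group below is a second countable $l$-group with an open pro-$p$ subgroup. Such a group has an $R$-valued Haar measure. Schur's lemma, the basic properties of contragredients and external tensor products, and the linear independence of characters hold for its irreducible admissible representations \cite[Chapter I]{Vig}.

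\subsection{The Gelfand--Kazhdan criterion over $R$}
$ $

The next proposition shows that Theorem A implies Theorem B. The argument is that of \cite{GK} and \cite[\S1]{AGRS}. We include it because of the coefficients.

\begin{proposition}
Let $H\subset G$ be unimodular groups with $H$ closed, and let $\sigma$ be an anti-involution of $G$ preserving $H$. Suppose that $\sigma$ fixes every distribution on $G$ that is invariant under conjugation by $H$. Then $\dim\Hom_H(\pi,\rho)\le1$ for all irreducible admissible $\pi$ and $\rho$.
\end{proposition}

\begin{proof}
Step 1. Put $\theta(g)=\sigma(g)^{-1}$. The characters of $\pi$ and $\rho$ can both be viewed as $H$-invariant distributions on $G$, so they are fixed by $\sigma$. Hence $\pi^\vee$ and $\pi\circ\theta$ have the same character, and are isomorphic. Likewise $\rho^\vee\cong\rho\circ\theta$.

Step 2. Embed $H$ diagonally in $G\times H$, and let $D$ be a bi-$H$-invariant distribution on $G\times H$. By right invariance there is $\xi\in\Sc^*(G)$ with
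$$D(\Phi)=\int_H\xi\big(g\mapsto\Phi(gh,h)\big)\,dh .$$
By left invariance, $\xi$ is invariant under conjugation by $H$. Write $\Phi^\sigma=\Phi\circ(\sigma\times\sigma)$. Using first the $\sigma$-invariance and then the $H$-invariance of $\xi$, we find
$$D(\Phi^\sigma)=\int_H\xi\big(g\mapsto\Phi(hg,h)\big)\,dh=D(\Phi).$$

Step 3. Put $\Pi=\pi\boxtimes\rho^\vee$, so that $\Hom_H(\pi,\rho)=\Hom_H(\Pi,R)$. Assume that this space is non-zero. By Step 1 we can fix a non-zero $\lambda'\in\Hom_H(\Pi^\vee,R)$.

Let $0\ne\lambda\in\Hom_H(\Pi,R)$. The maps $\Phi\mapsto\Phi\lambda$ and $\Phi\mapsto\Phi\lambda'$ send $\Sc(G\times H)$ onto $\Pi^\vee$ and $\Pi$ respectively. The distribution $D(\Phi)=\lambda(\Phi\lambda')$ is bi-$H$-invariant. With $\check\Phi(x)=\Phi(x^{-1})$, Step 2 gives
$$\langle\check\Phi_1\lambda,\Phi_2\lambda'\rangle=D(\Phi_1*\Phi_2)=D(\Phi_2^\sigma*\Phi_1^\sigma)=\langle\check\Phi_2^\sigma\lambda,\Phi_1^\sigma\lambda'\rangle .$$
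Thus $\check\Phi_1\lambda=0$ if and only if $\Phi_1^\sigma\lambda'=0$. So the kernel of $\Phi\mapsto\Phi\lambda$ does not depend on $\lambda$. By Schur's lemma, any two choices of $\lambda$ are proportional.
\end{proof}

\subsection{Proof of Theorem C}
$ $

Fix a square root of $q$ in $R$, and write $\times$ for normalized parabolic induction. We need two known facts.
\begin{itemize}
\item For every $d\geq1$, the group $\GL_d(F)$ has an irreducible cuspidal representation of level zero, compactly induced from $F^\times\GL_d(\mathcal{O}_F)$ \cite[Chapter III]{Vig}.
\item Let $\tau$ be irreducible cuspidal, and let $\tau'$ be an irreducible representation whose cuspidal support consists of unramified twists of one cuspidal representation, not an unramified twist of $\tau$. Then $\tau\times\tau'$ is irreducible and isomorphic to $\tau'\times\tau$ \cite[\S\S2 and 5]{MS}.
\end{itemize}

Suppose that $q^d=1$ in $R$ with $1\le d\le n$, and take $\tau$ as in the first fact. The character $|\det|$ is trivial on $F^\times\GL_d(\mathcal{O}_F)$, so $\tau|\det|\cong\tau$. Choose a character $\omega$ of $F^\times$ that is non-trivial on the principal units, and let $\omega_c$ denote the character $\omega\circ\det$ of $\GL_c(F)$. Put $c=n+1-d$ and
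$$\pi=\tau\times\omega_c,\qquad \rho=\tau|\det|^{1/2}\times\omega_{c-1}\cong\tau|\det|^{-1/2}\times\omega_{c-1}.$$
Both representations are irreducible by the second fact.

Let $P^+$ and $P^-$ be the upper and lower block triangular subgroups of $G$ of type $(d,c)$. By the second fact, $\pi$ is the normalized induction of $\tau\boxtimes\omega_c$ from either of them. The group $P^\pm\cap H$ is parabolic of type $(d,c-1)$ in $H$. On it, the ratio of the two modulus characters is $|\det|^{\pm1}$ of the first block. Therefore restriction of functions from $G$ to $H$ gives non-zero $H$-maps
$$r^\pm:\pi\to\tau|\det|^{\pm1/2}\times\omega_{c-1}\cong\rho .$$

Let $U^\pm$ be the unipotent radicals of the upper and lower parabolic subgroups of type $(n,1)$. The group $U^\pm$ is normalized by $H$, lies in $P^\pm$, and acts trivially on $\tau\boxtimes\omega_c$. Hence $r^\pm$ is $U^\pm$-invariant. If $r^+$ and $r^-$ were proportional, they would be invariant under $\SL_{n+1}(F)$, which $U^+$ and $U^-$ generate. The irreducible representation $\pi$ would then be a character. This is impossible, since $\pi$ is infinite dimensional. \qed

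\section{Preliminaries on equivariant distributions}\label{Prel}

From now on we assume $\ch R\neq2$.

\subsection{Notations}
$ $

We will deal with a group $\tG$ and a subgroup $G$ of index two. The letter $\chi$ always denotes the non-trivial character of $\tG/G$, and $\Sc^*(X)^{\tG,\chi}$ is the space of $\chi$-equivariant distributions on a $\tG$-space $X$. This space vanishes if and only if $\Sc^*(X)^G=\Sc^*(X)^{\tG}$.

If $Z\subset X$ is closed, we identify $\Sc^*(Z)$ with the space of distributions on $X$ supported in $Z$. Two consequences will be used without comment. The vanishing of $\Sc^*(X)^{\tG,\chi}$ passes to closed invariant subsets. It also follows from the same vanishing on all the strata of a finite invariant stratification.

We fix a non-trivial smooth character $\psi:F\to R^\times$. For a vector space with a non-degenerate symmetric bilinear form, $\psi$ defines a Fourier transform on functions and on distributions. We denote it by a hat.

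\subsection{Basic tools}
$ $

For $R=\C$ the following statements are in \cite[\S1]{Ber}, \cite[\S3.1]{AGS} and \cite[\S6]{BZ}. Their proofs over $R$ are given in appendix \ref{App}.

\begin{theorem}[Localization principle]\label{Loc}
Let $X\to T$ be a continuous $\tG$-invariant map of $l$-spaces, with fibers $X_t$. If $\Sc^*(X_t)^{\tG,\chi}=0$ for all $t$, then $\Sc^*(X)^{\tG,\chi}=0$.
\end{theorem}

\begin{theorem}[Frobenius reciprocity]\label{Frob}
Let $\Gamma$ be a unimodular group with a smooth character $\chi$ such that $\chi^2=1$. Let $X\to Z$ be a continuous equivariant map of $l$-spaces, with $Z$ transitive, and let $z\in Z$. Then
$$\Sc^*(X)^{\Gamma,\chi}\cong\Sc^*(X_z)^{\Gamma_z,\chi\Delta}.$$
Here $\Delta$ is a character of the stabilizer $\Gamma_z$. It is trivial on elements of finite order, and it is trivial if $\Gamma_z$ is unimodular. In the unimodular case, the distribution corresponding to $\eta\in\Sc^*(X_z)^{\Gamma_z,\chi}$ is
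$$\Phi\mapsto\int_{\Gamma/\Gamma_z}\chi(\gamma)\,\eta\big(x\mapsto\Phi(\gamma x)\big)\,d\gamma,$$
and its support meets $X_z$ in the support of $\eta$.
\end{theorem}

\begin{proposition}\label{Product}
Suppose that $\Sc^*(X_i)^{\tG_i,\chi}=0$ for $i=1,2$. Then every $G_1\times G_2$-invariant distribution on $X_1\times X_2$ is $\tG_1\times\tG_2$-invariant.
\end{proposition}

\begin{proposition}\label{OrbitCrit}
Let $\tG$ and $X$ be the $F$-points of a linear algebraic group and of a variety on which it acts, with $\tG$ unimodular. Let $Y\subset X$ be closed and invariant. Suppose that every point of $Y$ is fixed by an element of order two in $\tG\setminus G$. Then $\Sc^*(Y)^{\tG,\chi}=0$.
\end{proposition}

\section{Proof of Theorem A for general linear groups}\label{GL}

\setcounter{lemma}{0}

\begin{notation}
Put $V=F^n$, $G_n=\GL_n(F)$ and $X_n=\gl_n(F)\times V\times V^*$. Let $\tG_n$ be the semidirect product of $G_n$ with the group of order two acting by $g\mapsto (g^t)^{-1}$, and let $\sigma$ be the generator of the latter group. The group $\tG_n$ acts on $X_n$ by
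$$g(A,v,\phi)=(gAg^{-1},gv,\phi g^{-1}),\qquad \sigma(A,v,\phi)=(A^t,\phi^t,v^t).$$

A non-degenerate symmetric bilinear form $B$ on $V$ defines an involution $\sigma_B=B^{-1}\sigma$ in $\tG_n\setminus G_n$. If we use $B$ to identify $V^*$ with $V$, then $\sigma_B$ swaps $v$ and $\phi$, and it sends $A$ to its adjoint.
\end{notation}

\begin{theorem}\label{mainGL}
If $q^k\ne1$ in $R$ for $1\le k\le n$, then $\Sc^*(X_n)^{\tG_n,\chi}=0$.
\end{theorem}

\subsection{Proof that theorem \ref{mainGL} implies Theorem A in case (GL)}
$ $

Let $\tG_n$ act on $\gl_{n+1}(F)$ by conjugation and transposition. Block decomposition identifies this space with $X_n\times F$, with trivial action on $F$. By theorems \ref{mainGL} and \ref{Loc}, it carries no non-zero $\chi$-equivariant distribution. The same is then true of each fiber of the determinant, since the fibers are closed. Now apply theorem \ref{Loc} to $\det:\GL_{n+1}(F)\to F^\times$. \qed

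\subsection{Proof of theorem \ref{mainGL}}\label{ProofGL}
$ $

We use induction on $n$. For $n=0$ the space $X_0$ is a point, and the claim holds because $\ch R\neq2$.

The functions $c_i=\phi A^iv$, $i\geq0$, are $\tG_n$-invariant. Let $Y\subset X_n$ be their common zero set.

\begin{proposition}\label{singular}
Every element of $\Sc^*(X_n)^{\tG_n,\chi}$ is supported in $Y$.
\end{proposition}

\begin{proof}
By the Cayley--Hamilton theorem, the complement of $Y$ is stratified by the sets
$$Y_r=\{c_0=\dots=c_{r-2}=0,\ c_{r-1}\ne0\},\qquad 1\le r\le n .$$
We show that $\Sc^*(Y_r)^{\tG_n,\chi}=0$. By theorem \ref{Loc} we may fix the values of $c_0,\dots,c_{2r-1}$. The symmetric matrix $C=(c_{i+j})_{0\le i,j<r}$ is anti-triangular and invertible.

Send $(A,v,\phi)$ to the tuple of vectors $v_j=A^jv$ and covectors $\phi_i=\phi A^i$, where $0\le i,j<r$. This is an equivariant map to the space $Z$ of all tuples with $\phi_i(v_j)=c_{i+j}$. The group $G_n$ is transitive on $Z$.

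Fix a point of $Z$. Then $V=V'\oplus V''$, where $V'$ is spanned by the $v_j$ and $V''=\bigcap\ker\phi_i$. Identify $V''$ with $F^{n-r}$. Let $B$ be the orthogonal sum of the form $C$ on $V'$ and the standard form on $V''$. Then $\phi_i=B(v_i,\cdot)$, so the stabilizer of our point is $G_{n-r}\rtimes\langle\sigma_B\rangle\cong\tG_{n-r}$.

The fiber consists of the operators $A$ such that
$$Av_j=v_{j+1}\ \text{ and }\ \phi_jA=\phi_{j+1}\quad(j<r-1),\qquad \phi_{r-1}Av_{r-1}=c_{2r-1}.$$
These equations determine the block $V'\to V'$ of $A$. The other three blocks amount to the following data, which are arbitrary:
\begin{itemize}
\item the block $V''\to V''$ of $A$;
\item the $V''$-component of $Av_{r-1}$;
\item the restriction of $\phi_{r-1}A$ to $V''$.
\end{itemize}
So the fiber is isomorphic to $X_{n-r}$ as a $\tG_{n-r}$-space. We conclude by theorem \ref{Frob} and the induction hypothesis.
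\end{proof}

By theorem \ref{Loc}, it remains to treat one characteristic polynomial of $A$ at a time. Fix such a polynomial, and let $\cE$ be the space of $\chi$-equivariant distributions supported on the corresponding closed subset of $X_n$. Suppose that $\cE\ne0$.

The space $\cE$ has two kinds of symmetries. First, it is stable under Fourier transform in $(v,\phi)$ with respect to the invariant form $\phi(v')+\phi'(v)$. Second, for $\lambda\in F$ the homeomorphism
$$\nu_\lambda(A,v,\phi)=(A+\lambda v\phi,v,\phi)$$
commutes with $\tG_n$. It preserves the characteristic polynomial on $Y$, because
$$\det(t-A-\lambda v\phi)=\det(t-A)\Big(1-\lambda\sum_{i\ge0}c_it^{-i-1}\Big).$$
By proposition \ref{singular}, $\cE$ is therefore stable under $\nu_\lambda$.

Only finitely many conjugacy classes have the given characteristic polynomial, both over $F$ and over $\overline F$. Among the classes that meet the projection of the support of some element of $\cE$, choose a class $O$ of maximal dimension.

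\begin{proposition}\label{tangent}
Let $(A,v,\phi)$ lie in the support of an element of $\cE$, with $A\in O$. Then $\phi Mv=0$ for every $M\in\gl_n(F)$ that commutes with $A$.
\end{proposition}

\begin{proof}
Over $\overline F$, all but finitely many points of the line $\lambda\mapsto A+\lambda v\phi$ lie in a single class $O'$. Since $F$ is infinite and $\cE$ is stable under the maps $\nu_\lambda$, we have $\dim O'\le\dim O$. But the closure of $O'$ contains $A$, so $O'$ is the class of $A$. Hence $v\phi$ is tangent to this class at $A$.

The centralizer of $A$ is the unit group of the algebra $\mathfrak z=\ker\operatorname{ad}A$. Thus the orbit map is separable, and the tangent space is $[A,\gl_n]$. For $M\in\mathfrak z$ we get $\phi Mv=\tr(Mv\phi)=0$.
\end{proof}

What remains is a question about a single block, which the following lemma answers. Let $f\in F[t]$ be irreducible and put $\cA=F[t]/(f^m)$. Fix a linear form $\ell$ on $\cA$ such that the pairing $\ell(xy)$ is non-degenerate. On $\cA^2$ we use the Fourier transform given by the form $\ell(xy'+x'y)$. We call $\{(x,y):xy=0\}$ the \textbf{cross}.

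\begin{lemma}[Key Lemma]\label{key}
Assume that $q^k\neq1$ in $R$ for $1\le k\le\dim\cA$. Let $\eta\in\Sc^*(\cA^2)$ be invariant under $(x,y)\mapsto(sx,s^{-1}y)$ for all $s\in F^\times$. If $\eta$ and $\widehat\eta$ are both supported on the cross, then $\eta$ is fixed by $(x,y)\mapsto(y,x)$.
\end{lemma}

We prove it in section \ref{ProofKey}.

\begin{proof}[End of the proof of theorem \ref{mainGL}]
The class $O$ is open in the union of the classes of dimension at most $\dim O$ with the given characteristic polynomial. So we can restrict elements of $\cE$ to $O\times V\times V^*$. Choose $\xi\in\cE$ with non-zero restriction, and fix $A\in O$.

The centralizer $\mathfrak z^\times$ of $A$ is unimodular. Indeed, it preserves the non-degenerate form $\tr(A[M,M'])$ on $\gl_n/\mathfrak z$, so it acts on $\mathfrak z$ with determinant $\pm1$. By theorem \ref{Frob}, $\xi$ gives a non-zero distribution $\eta$ on $V\times V^*$ that is $\chi$-equivariant under the stabilizer of $A$ in $\tG_n$. The formula in that theorem shows that $\widehat\xi$ gives $\widehat\eta$. By proposition \ref{tangent}, both $\eta$ and $\widehat\eta$ are supported in the set
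$$\{(v,\phi):\phi Mv=0\text{ for all }M\in\mathfrak z\}.$$

Write the $F[t]$-module $V$ as $\bigoplus\cA_i$, where $\cA_i=F[t]/(f_i^{m_i})$ and $f_i$ is irreducible. Choose linear forms $\ell_i$ as above, and put $B(x,y)=\sum\ell_i(x_iy_i)$. The operator $A$ is self-adjoint for $B$, so $\sigma_B$ fixes $A$. We identify $V\times V^*$ with $\prod\cA_i^2$ by means of $B$. Since $\mathfrak z$ contains $\prod\cA_i$, the set above lies in the product of the crosses.

Pair $\eta$ with a test function on all the factors but the $i$-th. The result satisfies the hypotheses of the key lemma, because $\mathfrak z^\times$ contains the scalars on $\cA_i$ and the Fourier transform is the tensor product of those of the factors. Hence $\eta$ is fixed by the swap in each factor, and so by $\sigma_B$. As $\chi(\sigma_B)=-1$, we get $\eta=0$, a contradiction.
\end{proof}

\subsection{Proof of the key lemma (lemma \ref{key})}\label{ProofKey}
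$ $

Let $\mathcal V$ be the space of distributions on $\cA^2$ that are supported on the cross together with their Fourier transforms. For $0\le j\le m$, let $\mu_j$ be a Haar measure on the subspace
$$L_j=f^j\cA\times f^{m-j}\cA .$$

\begin{proposition}
The measures $\mu_0,\dots,\mu_m$ form a basis of $\mathcal V$.
\end{proposition}

\begin{proof}
Each $L_j$ lies in the cross and is its own orthogonal complement, so $\mu_j\in\mathcal V$. No $L_j$ is contained in the union of the others, so the $\mu_j$ are linearly independent. It remains to show that $\dim\mathcal V\le m+1$.

Define an automorphism $T$ of $\Sc(\cA^2)$ by
$$T\Phi(x,z)=\int_{\cA}\Phi(x,y)\,\psi(\ell(yz))\,dy .$$
For $a\in\cA$ put $\psi_a(x,y)=\psi(\ell(axy))$. A direct computation and Fourier inversion give
$$T(\psi_a\Phi)(x,z)=T\Phi(x,z+ax),\qquad T\widehat\Phi(x,z)=\kappa\,T\Phi(-z,x),$$
where $\kappa\in R^\times$ is a constant.

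If $\eta\in\mathcal V$, then multiplication by $\psi_a$ fixes both $\eta$ and $\widehat\eta$. So $\eta\circ T^{-1}$ is invariant under the upper and the lower elementary matrices. These generate $\SL_2(\cA)$, since $\cA$ is local. This group is generated by compact subgroups and is therefore unimodular. Its orbits on $\cA^2$ are $\{0\}$ and the $m$ sets $f^j\cA^2\setminus f^{j+1}\cA^2$, $0\le j<m$. By theorem \ref{Frob}, the invariant distributions on each orbit form a space of dimension at most one. Hence $\dim\mathcal V\le m+1$.
\end{proof}

We now compare degrees of homogeneity. Let $s$ be a uniformizer of $F$. The map $(x,y)\mapsto(sx,s^{-1}y)$ multiplies $\mu_j$ by $q^{(m-2j)\deg f}$. The exponent has absolute value at most $\dim\cA$, so the factor equals $1$ in $R$ only if $2j=m$. Therefore $\eta=0$ if $m$ is odd, and $\eta$ is a multiple of $\mu_{m/2}$ if $m$ is even. The swap preserves $L_{m/2}$ and a compact open subgroup of it, so it fixes $\mu_{m/2}$. \qed

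\section{Proof of Theorem A for orthogonal and unitary groups}\label{classical}

\setcounter{lemma}{0}

\begin{notation}
Let $W$ be a quadratic space with non-degenerate polar form, or a non-degenerate Hermitian space, and let $G=G(W)$ be its isometry group.

In the Hermitian case we take $h$ linear in the first variable. We write $a\mapsto\bar a$ for the conjugation of $E$ and $\tr$ for $\tr_{E/F}$, and we put $Q(w)=h(w,w)$. In the quadratic case $E=F$, both $a\mapsto\bar a$ and $\tr$ denote the identity map, and $h=b$. In both cases $Q$ is a quadratic form over $F$ with polar form $b=\tr h$. Witt's extension theorem holds for $W$ in every characteristic.

Let $\tG=\tG(W)$ be the group of pairs $(\gamma,\varepsilon)$, where $\varepsilon=\pm1$ and $\gamma$ is a bijection of $W$ that preserves $Q$. We require $\gamma$ to be linear if $\varepsilon=1$, and conjugate-linear if $\varepsilon=-1$. For $j\in\{0,1\}$, let $X^j=X^j(W)$ be the space $G\times W$ with the action
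$$(\gamma,1)(g,w)=(\gamma g\gamma^{-1},\gamma w),\qquad(\gamma,-1)(g,w)=(\gamma g^{-1}\gamma^{-1},\gamma g^jw).$$
\end{notation}

The twisted action $j=1$ is needed only for case (O2).

\begin{theorem}\label{mainO}
If $q_E^k\ne1$ in $R$ for $1\le k\le\frac12\dim_EW$, then $\Sc^*(X^j)^{\tG,\chi}=0$ for $j=0,1$.
\end{theorem}

\subsection{Proof that theorem \ref{mainO} implies Theorem A}
$ $

\emph{Cases (O1) and (U).} Put $\delta=1$ in case (O1). The set $Z=\{w:Q(w)=Q(e)\}$ is a single $G$-orbit by Witt's theorem, and $G\times Z$ is closed in $X^0$. The stabilizer of $e$ is unimodular and is generated by $H$ and $(\delta,-1)$. On the fiber $G$, the group $H$ acts by conjugation and $(\delta,-1)$ acts by $\sigma$. Theorem A now follows from theorems \ref{mainO} and \ref{Frob}.

\emph{Case (O2).} Here $W=V\perp Fe$ has a radical, so we enlarge it. Put $W'=W\oplus Fu$ with
$$u\perp V,\qquad b(e,u)=1,\qquad Q(u)=1,$$
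and put $G'=G(W')$. The polar form of $W'$ is non-degenerate, $\dim W'=2N$, and $W=e^\perp$. The reflection $s(x)=x+b(x,u)u$ is trivial on $V$, and it swaps $e$ and $e+u$. Consider the set
$$Z=\{(w,w')\in W'\times W':Q(w)=Q(w')=Q(e),\ b(w,w')=1\}.$$
By Witt's theorem it is the $G'$-orbit of $(e,e+u)$. Let $(\gamma,-1)$ act on it by $(w,w')\mapsto(\gamma w',\gamma w)$. Then $(g,w)\mapsto(w,gw)$ is an equivariant map from a closed subset of $X^1(W')$ to $Z$.

The stabilizer of $(e,e+u)$ is generated by $H=G(V)$ and $(s,-1)$. The fiber is $\{(sg,e):g\in G'_e\}$, where $G'_e$ is the stabilizer of $e$. In terms of $g$, the group $H$ acts by conjugation. The element $(s,-1)$ acts by inversion, because $s(sg)^{-1}s=sg^{-1}$. By theorems \ref{mainO} and \ref{Frob}, every $H$-invariant distribution on $G'_e$ is fixed by inversion.

Finally, restriction to $W$ is a homomorphism $G'_e\to G$ which is the identity on $H$. It is onto by Witt's theorem, and its kernel is generated by the reflection in $e$. Summation along its fibers is a surjection $\Sc(G'_e)\to\Sc(G)$ that commutes with inversion and with conjugation by $H$. So the assertion for $G'_e$ implies the one for $G$. \qed

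\subsection{Proof of theorem \ref{mainO}}
$ $

\begin{notation}
Let $\Lambda=E[t,t^{-1}]$, with the involution $(\sum a_it^i)^*=\sum\bar a_it^{-i}$. An element $g\in G$ makes $W$ a $\Lambda$-module, and
\begin{equation}\label{adj}
b(Px,y)=b(x,P^*y)\qquad\text{for }P\in\Lambda .
\end{equation}
We call an irreducible polynomial $f\in E[t]$, prime to $t$, \textbf{self-dual} if $\Lambda f^*=\Lambda f$.
\end{notation}

By \eqref{adj}, the $f$-primary and $f'$-primary components of $W$ are orthogonal unless $\Lambda f'=\Lambda f^*$. The self-dual components are handled by linear algebra.

\begin{lemma}\label{orbit}
Let $g\in G$ and $w\in W$. Suppose that all irreducible factors of the characteristic polynomial of $g$ are self-dual. Then there is $(\delta,-1)\in\tG$ such that
$$\delta^2=1,\qquad\delta g\delta=g^{-1},\qquad\delta w=w .$$
\end{lemma}

We prove it in section \ref{ProofOrbit}.

\begin{proof}[Proof of theorem \ref{mainO}]
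The characteristic polynomial of $g$ over $E$ is $\tG$-invariant, so by theorem \ref{Loc} we may fix it. Write it as a product $f_0f_1f_2$ of pairwise coprime monic polynomials, where $f_0$ collects the self-dual irreducible factors and $\Lambda f_2=\Lambda f_1^*$. Put $W_i=\ker f_i(g)$ and $k=\dim_EW_1$. Then
$$W=W_0\perp(W_1\oplus W_2),$$
and $W_1,W_2$ are totally isotropic for $b$ and in duality.

The form $Q$ vanishes on $W_1$ and $W_2$. Indeed, for $x$ in either space we have $Q(gx-x)=2Q(x)-b(gx,x)=b(x,x)-b(gx,x)=0$. Moreover $g-1$ is invertible on these spaces, since $t-1$ is self-dual.

Let $Z$ be the space of pairs of $k$-dimensional subspaces that are in duality and on which $Q$ vanishes. It is a single $G$-orbit by Witt's theorem. Let $(\gamma,-1)$ act on it by $(W_1,W_2)\mapsto(\gamma W_2,\gamma W_1)$. The map $(g,w)\mapsto(W_1,W_2)$ is continuous, because the projections to the $W_i$ are fixed polynomials in $g$. It is equivariant, because $f_1(\gamma g^{-1}\gamma^{-1})=\gamma f_1^*(g)\gamma^{-1}$ for conjugate-linear $\gamma$. We apply theorem \ref{Frob} to this map.

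Fix a point of $Z$. Identify $W_1$ with $E^k$, and identify $W_2$ with the dual space by $y\mapsto h(\cdot,y)$. Let $\tG_k$ and $X_k$ be as in section \ref{GL}, but over the field $E$. The stabilizer of our point is the unimodular group of pairs in $\tG_k\times\tG(W_0)$ on which the two characters $\chi$ agree. Here $\sigma\in\tG_k$ corresponds to the conjugate-linear map $(v,\phi)\mapsto(\phi^t,v^t)$ of $W_1\oplus W_2$. The fiber is $Y_1\times Y_0$, where
\begin{align*}
Y_1&=\{(A,v,\phi)\in X_k:\ \det(t-A)=f_1\},\\
Y_0&=\{(g_0,w_0)\in X^j(W_0):\ \det(t-g_0)=f_0\}.
\end{align*}
By proposition \ref{Product}, it suffices to show that neither factor carries a non-zero $\chi$-equivariant distribution.

On $Y_1$, the group $\GL_k(E)$ acts as in section \ref{GL}, and $\sigma$ acts by
$$(A,v,\phi)\mapsto\big(A^t,(\phi A^{-j})^t,(A^jv)^t\big).$$
The homeomorphism $(A,v,\phi)\mapsto(A,A^jv,\phi)$ commutes with $\GL_k(E)$, and it turns this action of $\sigma$ into the standard one. Since $Y_1$ is closed in $X_k$ and $k\le\frac12\dim_EW$, theorem \ref{mainGL} applies.

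Now let $(g_0,w_0)\in Y_0$, and take $\delta$ from lemma \ref{orbit}. The element $(\delta g_0^{-j},-1)$ has order two and fixes $(g_0,w_0)$. So proposition \ref{OrbitCrit} applies to $Y_0$.
\end{proof}

\subsection{Proof of lemma \ref{orbit}}\label{ProofOrbit}
$ $

We first note that
\begin{equation}\label{Qsym}
Q(P^*x)=Q(Px)\qquad\text{for }P\in\Lambda,\ x\in W .
\end{equation}
Indeed, for $P=\sum a_it^i$ we have
$$Q(Px)=\sum_ia_i\bar a_iQ(x)+\sum_{i<j}b(a_ig^ix,a_jg^jx),$$
and by \eqref{adj} each term is unchanged when $P$ is replaced by $P^*$.

If $W$ is an orthogonal sum of $g$-stable subspaces, it is enough to prove the lemma for each summand and the corresponding component of $w$. So we may assume that the minimal polynomial of $g$ is $f^m$, with $f$ self-dual. Put $\cA=\Lambda/(f^m)$. This is a local ring, and $*$ acts on it.

We have $f^*=\zeta f$ for a unit $\zeta=\alpha t^i$ of $\Lambda$. Applying $*$ twice gives $\zeta\zeta^*=1$, that is, $\alpha\bar\alpha=1$. Hence $\zeta$ acts on $W$ as an isometry.

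Step 1. \emph{A linear form on $\cA$.} For $\Psi\in E(t)$, let $\res\Psi$ be the constant term of the Laurent expansion of $\Psi$ at $0$ minus the constant term of its expansion at $\infty$. Then $\res$ vanishes on $\Lambda$, and $\res\Psi^*=-\overline{\res\Psi}$. If $\res(t^i\Psi)=0$ for all $i\in\Z$, then the two expansions coincide, and so $\Psi\in\Lambda$. It follows that
$$\ell(P)=\tr\res(P/f^m)$$
is an $F$-linear form on $\cA$, that the pairing $\ell(PP')$ is non-degenerate, and that
\begin{equation}\label{lsym}
\ell(P^*)=-\ell(\zeta^{-m}P).
\end{equation}

Step 2. \emph{Reduction to rank one or two.} Define $[x,y]\in\cA$ by
$$b(Px,y)=\ell(P[x,y])\qquad\text{for all }P\in\cA .$$
By \eqref{adj} and \eqref{lsym},
$$[Px,P'y]=PP'^*[x,y],\qquad[y,x]=-\zeta^{-m}[x,y]^* .$$
If $f^{m-1}x\ne0$, then $b(f^{m-1}x,y)\neq0$ for some $y$, and then $[x,y]$ is a unit. If some vectors have an invertible Gram matrix for $[\cdot,\cdot]$, then they form a basis of a free $\cA$-submodule on which $b$ is non-degenerate. Such a submodule splits off orthogonally.

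If some $[x,x]$ is a unit, we split off $\cA x$. Otherwise, any $x,y$ such that $[x,y]$ is a unit have an invertible Gram matrix, and we split off $\cA x\oplus\cA y$. By induction on $\dim W$, two cases remain:
\begin{itemize}
\item[(i)] $W$ is free of rank one over $\cA$;
\item[(ii)] $W$ is free of rank two over $\cA$, and no $[z,z]$ is a unit.
\end{itemize}
In both cases we can write $w=f^ax$ with $x\notin fW$ and $0\le a\le m$.

Step 3. \emph{An involution fixing $x$.} In case (i), $x$ is a basis of $W$, and we put
$$\delta_0(Px)=P^*x .$$
This map preserves $Q$ by \eqref{Qsym}.

In case (ii), choose $y$ with $[x,y]=1$. By Step 2, $x,y$ is a basis of $W$. We put
$$\delta_0(Px+P'y)=P^*x-\zeta^mP'^*y .$$
By \eqref{Qsym}, and because $-\zeta^m$ is an isometry, $\delta_0$ preserves $Q$ on $\cA x$ and on $\cA y$. It also preserves the cross term, since by \eqref{lsym}
$$b(P^*x,-\zeta^mP'^*y)=-\ell\big((\zeta^mPP'^*)^*\big)=\ell(PP'^*)=b(Px,P'y).$$

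Thus in both cases $\delta_0$ is an involution that preserves $Q$, fixes $x$, and satisfies $\delta_0P=P^*\delta_0$ for all $P\in\Lambda$.

Step 4. \emph{An involution fixing $w$.} Put $\delta=\zeta^{-a}\delta_0$. It preserves $Q$ and satisfies $\delta P=P^*\delta$. In particular it is conjugate-linear and $\delta g=g^{-1}\delta$. Finally,
$$\delta^2=(\zeta\zeta^*)^{-a}=1,\qquad\delta w=\zeta^{-a}(f^*)^ax=f^ax=w .$$
This proves the lemma. \qed

\appendix

\section{Equivariant distributions with coefficients in $R$}\label{App}

\begin{proof}[Proof of theorem \ref{Loc}]
For a $\tG$-space $X$, let $I(X)\subset\Sc(X)$ be the span of the functions $\gamma\Phi-\chi(\gamma)\Phi$. Then $\Sc^*(X)^{\tG,\chi}=0$ if and only if $I(X)=\Sc(X)$.

Let $\Phi\in\Sc(X)$ and $t\in T$. The restriction of $\Phi$ to $X_t$ lies in $I(X_t)$, and $I(X)\to I(X_t)$ is onto. So $\Phi$ agrees on $X_t$ with some $\Phi_t\in I(X)$. Since $\Phi-\Phi_t$ has compact support, the two functions agree over a compact open neighborhood of $t$. Cover the image of the support of $\Phi$ by finitely many such neighborhoods, and refine the cover to a disjoint one. The space $I(X)$ is stable under multiplication by locally constant functions on $T$, so $\Phi\in I(X)$.
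\end{proof}

\begin{proof}[Proof of theorem \ref{Frob}]
Since $\Gamma$ is second countable, $\Gamma/\Gamma_z\to Z$ is a homeomorphism \cite[\S1]{BZ}. Hence $\Sc(X)$ is the representation of $\Gamma$ compactly induced from $\Sc(X_z)$. The isomorphism and the formula follow from the description of the contragredient of a compactly induced representation, together with ordinary Frobenius reciprocity. Both hold over $R$ \cite[\S I.5]{Vig}.

Up to inversion, $\Delta$ is the image in $R^\times$ of the modulus character of $\Gamma_z$. That character takes values in the torsion-free group $p^{\Z}$, so it is trivial on elements of finite order. The isomorphism commutes with restriction to invariant open subsets, which gives the claim on supports.
\end{proof}

\begin{proof}[Proof of proposition \ref{Product}]
Let $\xi$ be $G_1\times G_2$-invariant. For each $\Phi_2\in\Sc(X_2)$, the distribution $\Phi_1\mapsto\xi(\Phi_1\otimes\Phi_2)$ is $G_1$-invariant, and hence $\tG_1$-invariant. So $\xi$ is $\tG_1$-invariant. The same argument applies to $\tG_2$.
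\end{proof}

\begin{proof}[Proof of proposition \ref{OrbitCrit}]
We use a purely topological result of Bernstein and Zelevinsky, which holds in every characteristic \cite[\S6 and Appendix]{BZ}. The action of $\tG$ on $X$ is constructive, and consequently every non-empty closed invariant subset $Z\subset X$ has a non-empty, relatively open, invariant subset $Z'$ such that $Z'/\tG$ is an $l$-space.

Suppose that $0\ne\xi\in\Sc^*(Y)^{\tG,\chi}$, and take for $Z$ the support of $\xi$. Then $\xi|_{Z'}\neq0$. By theorem \ref{Loc}, some orbit $\tG y\subset Z'$ carries a non-zero $\chi$-equivariant distribution. By theorem \ref{Frob}, $\chi\Delta$ is then trivial on the stabilizer of $y$. But this stabilizer contains an element of order two outside $G$, on which $\chi\Delta$ equals $-1$. This is a contradiction.
\end{proof}

\end{document}
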